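\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Fundamental solutions with natural growth terms]{A short proof of the bilateral bounds for fundamental solutions of equations with natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global two-sided estimates of Jaye and Verbitsky for the equations $-\Delta_p u=\sigma u^{p-1}+\delta_{x_0}$ and $F_k(-u)=\sigma u^k+\delta_{x_0}$, together with the existence of solutions, under the original hypotheses on the measure $\sigma$. Both exponential factors in the upper bound are deduced by Gronwall's argument from a single weak Harnack inequality with respect to $\sigma$. The lower bound follows in the same way from the trivial converse of that inequality. No dyadic model, exponential integrability theorem, or explicit supersolution is needed.
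\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $1<p<n$, and let $\sigma$ be a nonnegative Borel measure on $\R$. This paper concerns the problem
\begin{equation}\label{eq}
-\Delta_p u=\sigma u^{p-1}+\delta_{x_0}\quad\text{in }\R,\qquad \inf_{\R}u=0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Jaye and Verbitsky \cite{JV13} showed that its solutions are governed by the expression
\begin{equation}\label{bound}
\begin{split}
c\,|x-x_0|^{\frac{p-n}{p-1}}
&\exp\Bigl(c\int_0^{|x-x_0|}\Bigl(\frac{\sigma(B(x,r))}{r^{n-p}}\Bigr)^{\frac1{p-1}}\frac{dr}{r}\Bigr)\\
&\cdot\exp\Bigl(c\int_0^{|x-x_0|}\frac{\sigma(B(x_0,r))}{r^{n-p}}\frac{dr}{r}\Bigr).
\end{split}
\end{equation}
\emph{Every solution lies above \eqref{bound} for a small constant $c$. If $\sigma$ is dominated by a small multiple of the $p$-capacity, then there is a solution lying below \eqref{bound} for a large constant $c$.} They also proved the analogue for the $k$-Hessian operator. Our purpose is to give a simpler proof of these theorems.

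For $p=2$ such estimates are due to Grigor'yan and Hansen \cite{GH08} (the lower bound), Frazier and Verbitsky \cite{FV10}, and Frazier, Nazarov and Verbitsky \cite{FNV14}, by linear methods. For $p\ne2$, the only proofs we know of are those of \cite{JV13} and of its sequel \cite{JV12}, which treats general data in place of $\delta_{x_0}$ by related techniques.

The upper bound in \cite{JV13} is obtained by verifying that a variant of \eqref{bound} is a supersolution of a nonlinear integral equation. This requires the exponential integrability of Wolff potentials with respect to $\sigma$, which is derived from moment estimates of all orders for Carleson measures on shifted dyadic lattices. It also requires a technical bound on the oscillation of the tail of a Wolff potential, proved in an appendix to \cite{JV12}. For the lower bound, all iterates of the integral operator are estimated in two ways, and then summed separately for $p\le2$ and $p>2$.

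\subsection{}
None of these steps is used here. We estimate instead the unknown measure $\mu=-\Delta_pu$, in terms of the tail of its own Wolff potential,
\[
T(x,r)=\int_r^\infty\Bigl(\frac{\mu(B(x,t))}{t^{n-p}}\Bigr)^{\frac1{p-1}}\frac{dt}{t}.
\]
The proof rests on the pair of inequalities
\begin{equation}\label{idea}
c\,\sigma(B(x,r))\le\frac{\mu(B(x,r))}{T(x,r)^{p-1}}\le C\,\sigma(B(x,2r)),
\qquad x_0\notin B(x,2r).
\end{equation}
The first is immediate. The second, which we need only for truncated approximations of $u$, follows from one norm inequality in $L^p(d\sigma)$ by absorbing a small term. Now \eqref{idea} is a two-sided bound for $\partial_r\log T(x,r)$, and integrating it gives the first exponential in \eqref{bound}. On dyadic annuli about the pole, the same estimates control the relative increments of $\mu(B(x_0,2^j))$, and multiplying these gives the second exponential. The potential at $x_0$ is linear because there the quantity being propagated is a mass.

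Several ingredients are borrowed. Like \cite{JV13}, we rely on the potential estimates and the weak continuity theorems for the unperturbed operators. The quantity $T(x,r)$ is known to be comparable to $\inf_{B(x,r)}u$, see \cite[Lemma 3.1]{CV17}, so the right half of \eqref{idea} is a weak Harnack inequality with respect to $\sigma$. Local a priori estimates with respect to Lebesgue measure were used to construct solutions of related equations in \cite{JMV12,JMV13}. The norm inequality is a form of Maz'ya's trace inequality \cite{Maz85}, and we include a proof. Absorption along a sequence of balls is a standard device of regularity theory \cite{GG82}. The monotone approximation scheme is modelled on \cite{PV08,PV09}.

\subsection{}
Section \ref{main} contains the statements, and Section \ref{prelim} lists the facts that we quote. Section \ref{tails} deals with tails and with the capacity condition. The lower bounds are proved in Section \ref{lower}. The main estimate is in Section \ref{apriori}, and the existence theorems are deduced from it in Section \ref{existence}.

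\section{Main results}\label{main}

All measures are nonnegative, Borel and locally finite, and balls are open. To treat both operators at once, put
\[
(q,d)=(p-1,\,n-p)\ \text{ for }\Delta_p,\qquad
(q,d)=(k,\,n-2k)\ \text{ for }F_k,\qquad \gamma=d/q.
\]
When $d>0$, the local Wolff and Riesz potentials of a measure $\nu$ are
\[
\W^\rho\nu(x)=\int_0^\rho\Bigl(\frac{\nu(B(x,t))}{t^d}\Bigr)^{1/q}\frac{dt}{t},
\qquad
\I^\rho\nu(x)=\int_0^\rho\frac{\nu(B(x,t))}{t^d}\frac{dt}{t},
\]
and we write $\W=\W^\infty$. For $c>0$ let
\[
V_c(x)=c\,|x-x_0|^{-\gamma}\exp\bigl(c\,\W^{|x-x_0|}\sigma(x)+c\,\I^{|x-x_0|}\sigma(x_0)\bigr),
\qquad V_c(x_0)=\infty.
\]
In the quasilinear case this is \eqref{bound}.

In the quasilinear case, $\cS$ denotes the class of nonnegative $p$-superharmonic functions on $\R$, and $\mu[u]=-\Delta_pu$ is the Riesz measure of $u$, see \cite{HKM,KM92}. In the Hessian case, $\cS$ is the class of $u\ge0$ such that $-u$ is $k$-convex on $\R$, and $\mu[u]=F_k(-u)$ is the Hessian measure of $-u$, see \cite{TW99}. The function $u\equiv\infty$ is excluded from $\cS$.

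\begin{defn}
A \emph{fundamental solution} with pole at $x_0$ is a positive function $u\in\cS\cap L^q_{\rm loc}(d\sigma)$ such that $\mu[u]=u^q\sigma+\delta_{x_0}$ and $\inf_{\R}u=0$.
\end{defn}

\subsection{}
We begin with the $p$-Laplacian. For compact $E\subset\R$ let
\[
\capa_p(E)=\inf\Bigl\{\int|\nabla h|^p\,dx:\ h\in C_0^\infty(\R),\ h\ge1\text{ on }E\Bigr\}.
\]
The next two results are Theorems 2.2 and 2.5 of \cite{JV13}.

\begin{thm}\label{plow}
{\rm a)} Let $1<p<n$. There is $c=c(n,p)>0$ such that every fundamental solution satisfies $u\ge V_c$ everywhere in $\R$. If a fundamental solution exists, then $\sigma(E)\le\capa_p(E)$ for all compact $E$.

{\rm b)} Let $p\ge n$ and $\sigma\ne0$. If $u\in\cS$ and $\mu[u]\ge u^{p-1}\sigma$, then $u\equiv0$.
\end{thm}

\begin{thm}\label{pup}
Let $1<p<n$. There are $\eps_0,C>0$, depending only on $n$ and $p$, with the following property. If $\sigma(E)\le\eps_0\capa_p(E)$ for all compact $E$, and $\I^1\sigma(x_0)<\infty$, then there is a fundamental solution with $u\le V_C$ everywhere in $\R$.
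\end{thm}

\begin{rem}
The condition $\I^1\sigma(x_0)<\infty$ is not an additional restriction. If it fails, then $V_c\equiv\infty$, and Theorem \ref{plow} leaves only the improper solution $u\equiv\infty$. This is how that case is understood in \cite[Section 7]{JV13}.
\end{rem}

\subsection{}
For the operator $F_k$, the $k$-th elementary symmetric function of the eigenvalues of the Hessian matrix, the relevant capacity is
\[
\capa_k(E)=\sup\{\mu[w](E):\ w\in\cS,\ 0<w<1\}.
\]
The following are Theorems 2.11 and 2.12 of \cite{JV13}.

\begin{thm}\label{klow}
{\rm a)} Let $1\le k<n/2$. There are $c,C>0$, depending only on $n$ and $k$, such that if $u$ is a fundamental solution, then $u\ge V_c$ everywhere and $\sigma(E)\le C\capa_k(E)$ for all compact $E$.

{\rm b)} Let $n/2\le k\le n$ and $\sigma\ne0$. If $u\in\cS$ and $\mu[u]\ge u^k\sigma$, then $u\equiv0$.
\end{thm}

\begin{thm}\label{kup}
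Let $1\le k<n/2$. There are $\eps_0,C>0$, depending only on $n$ and $k$, with the following property. If $\sigma(E)\le\eps_0\capa_k(E)$ for all compact $E$, and $\I^1\sigma(x_0)<\infty$, then there is a fundamental solution with $u\le V_C$ everywhere in $\R$.
\end{thm}

The supplementary results of \cite{JV13} on minimality and on Sobolev regularity are not discussed here.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
From now on $x_0=0$, and $d>0$ except in \S\ref{liouville}. The letters $c$ and $C$ denote positive constants depending only on $n$ and $p$ (or $k$). We write $\capa$ for $\capa_p$ or $\capa_k$, and
\[
B_j=B(0,2^j),\qquad A_j=B_j\setminus B_{j-1},\qquad j\in\mathbb{Z}.
\]

\subsection{}
The results quoted in this section concern the unperturbed operators only; none involves $\sigma$.

Functions in $\cS$ are lower semicontinuous, are finite a.e., and obey the strong minimum principle. An inequality between two of them which holds a.e.\ holds everywhere. The limit of an increasing sequence in $\cS$ either belongs to $\cS$ or is identically infinite. Also $\mu[au+b]=a^q\mu[u]$ for constants $a>0$ and $b$. For these facts see \cite{HKM,TW99}. For compact $E$ we have
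\begin{equation}\label{dual}
\capa(E)\le\sup\{\mu[w](E):\ w\in\cS,\ 0\le w\le1\}.
\end{equation}
For $\capa_k$ this holds by definition. For $\capa_p$, take $w$ to be the capacitary potential of $E$, for which $\mu[w](E)=\capa_p(E)$.

\begin{thm}[\cite{KM92,TW99,TW02}]\label{weak}
Every sequence in $\cS$ has a subsequence converging a.e., either to $\infty$ or to a function in $\cS$. If $u_j,u\in\cS$ and $u_j\to u$ a.e., then $\mu[u_j]\to\mu[u]$ weakly.
\end{thm}

\begin{thm}[\cite{KM92,KM94,Lab02}; see also \cite{PV08}]\label{wolff}
There is a constant $K$, depending only on $n$ and $p$ (or $k$), such that for all $u\in\cS$,
\[
K^{-1}\,\W\mu[u]\le u-\inf_{\R}u\le K\,\W\mu[u]\quad\text{everywhere in }\R.
\]
\end{thm}

The next theorem is needed only to get the constant $1$ in the capacity inequality of Theorem \ref{plow}. Here $Du=\lim_{m\to\infty}\nabla\min(u,m)$.

\begin{thm}[{\cite[Theorem 3.15]{KKT11}}]\label{renorm}
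Let $1<p<n$ and let $u$ be $p$-superharmonic in $\R$. If $\varphi\in C_0^1(\R)$, and $\theta$ is a Lipschitz function on $\mathbb{R}$ with $\theta'$ compactly supported, then
\[
\int\theta(u)\varphi\,d\mu[u]
=\int\bigl(\theta(u)|Du|^{p-2}Du\cdot\nabla\varphi+\theta'(u)|Du|^p\varphi\bigr)\,dx.
\]
\end{thm}

\subsection{}\label{smooth}
For each nonnegative $g\in C_0^\infty(\R)$ there is $Sg\in\cS$ such that
\begin{equation}\label{S}
\mu[Sg]=g\,dx,\qquad \inf_{\R}Sg=0,\qquad Sg_1\le Sg_2\ \text{ if }g_1\le g_2.
\end{equation}
For $\Delta_p$, take the finite energy solution. It lies in $L^{np/(n-p)}(\R)$, and monotonicity follows by testing with $(Sg_1-Sg_2)_+$. For $F_k$, the problem with zero boundary values in $B(0,R)$ has a unique continuous solution, and continuous solutions obey the comparison principle \cite{Tru97,TW97}. These solutions increase with $R$. They are bounded by a fixed multiple of $(1+|x|^2)^{-\gamma/2}$, a function in $\cS$ whose Hessian measure has a positive continuous density. Their limit is $Sg$.

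Fix nonnegative mollifiers $\phi_j\in C_0^\infty(B(0,1/j))$ with $\int\phi_j\,dx=1$.

\begin{lem}\label{solve}
Let $\nu$ be a compactly supported measure, and let $J\subset\mathbb{N}$ be infinite. Along some infinite set $J'\subset J$, the functions $S(\nu*\phi_j)$ converge a.e.\ to a function $u\in\cS$ with $\mu[u]=\nu$ and $u\le K\,\W\nu$.
\end{lem}

\begin{proof}
The functions $\nu*\phi_j$ are supported in a fixed ball $B(0,R)$. By Theorem \ref{wolff}, $S(\nu*\phi_j)(x)\le C\nu(\R)^{1/q}(|x|-R)^{-\gamma}$ for $|x|>R$. So the subsequential limit $u$ given by Theorem \ref{weak} belongs to $\cS$, has infimum $0$, and satisfies $\mu[u]=\nu$. Now apply Theorem \ref{wolff} to $u$.
\end{proof}

\section{Tails of Wolff potentials and the capacity condition on $\sigma$}\label{tails}

\subsection{}
Given a measure $\mu$, define
\[
T(x,r)=T_\mu(x,r)=\int_r^\infty\Bigl(\frac{\mu(B(x,t))}{t^d}\Bigr)^{1/q}\frac{dt}{t}.
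\]
A change of variables gives
\begin{equation}\label{T1}
r^\gamma T(x,r)=\int_1^\infty\mu(B(x,tr))^{1/q}\,\frac{dt}{t^{\gamma+1}}
\ \ge\ \frac1\gamma\,\mu(B(x,r))^{1/q}.
\end{equation}
If $B(y,\rho)\subset B(x,r)$, then $B(y,t\rho)\subset B(x,tr)$ for all $t\ge1$. Hence
\begin{equation}\label{T2}
\rho^\gamma T(y,\rho)\le r^\gamma T(x,r)\qquad\text{whenever }B(y,\rho)\subset B(x,r).
\end{equation}
Finally, suppose that $0<T(x,R)<\infty$. Then $\log T(x,r)$ is locally Lipschitz in $r\in(0,R]$, and $T(x,r)\uparrow\W\mu(x)$ as $r\downarrow0$. Integrating $\partial_r\log T$, we obtain
\begin{equation}\label{T3}
\W\mu(x)=T(x,R)\,\exp\int_0^R\Bigl(\frac{\mu(B(x,r))}{r^d\,T(x,r)^q}\Bigr)^{1/q}\frac{dr}{r},
\end{equation}
where both sides may be infinite.

\subsection{}
The next two lemmas are classical in substance; compare \cite{HW83,Maz85,V99}, and \cite[Proposition 6.3.12]{AH96} for \eqref{weaktype}.

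\begin{lem}\label{max}
Let $\nu$ be a measure, $\lambda>0$, and $F=\{\W\nu\le\lambda\}$. Then $\W(\nu|_F)\le2^\gamma\lambda$ everywhere.
\end{lem}

\begin{proof}
By Fatou's lemma $F$ is closed, and we may assume it is nonempty. Given $x$, let $x'$ be a nearest point of $F$. If $B(x,t)$ meets $F$, then $B(x,t)\subset B(x',2t)$. Thus $\W(\nu|_F)(x)\le2^\gamma\,\W\nu(x')\le2^\gamma\lambda$.
\end{proof}

\begin{lem}\label{trace}
Suppose that $\sigma(E)\le\eps\capa(E)$ for all compact $E$. Then
\begin{equation}\label{ball}
\sigma(B(x,r))\le C\eps\,r^d
\end{equation}
for all balls. Moreover, for every bounded Borel function $f\ge0$ with compact support,
\begin{equation}\label{norm}
\|\W(f^q\sigma)\|_{L^{q+1}(d\sigma)}\le C\eps^{1/q}\,\|f\|_{L^{q+1}(d\sigma)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\nu$ be a finite measure, and let $E$ be a compact subset of the open set $\{\W\nu>\lambda\}$. Let $\omega=\mu[w]$ with $w$ as in \eqref{dual}, so that $\W\omega\le K$. Every $x\in E$ is the center of a ball $B$ with $\nu(B)>(\lambda/K)^q\omega(B)$, since otherwise $\W\nu(x)\le(\lambda/K)\W\omega(x)\le\lambda$. By the Besicovitch covering theorem, $\omega(E)\le C\lambda^{-q}\nu(\R)$. Taking the supremum over $w$, and then over $E$, we get
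\begin{equation}\label{weaktype}
\lambda^q\,\sigma(\{\W\nu>\lambda\})\le C\eps\,\nu(\R).
\end{equation}
The choice $\nu=\delta_x$, $\lambda=\gamma^{-1}r^{-\gamma}$ gives \eqref{ball}.

Let $\nu_\lambda$ be the restriction of $\nu$ to $\{\W\nu>\lambda\}$. By Lemma \ref{max}, $\W\nu\le2^{1/q}(2^\gamma\lambda+\W\nu_\lambda)$. So with $A=2^{1/q}(2^\gamma+1)$, the bound \eqref{weaktype} for $\nu_\lambda$ yields
\[
\lambda^q\,\sigma(\{\W\nu>A\lambda\})\le C\eps\,\nu(\{\W\nu>\lambda\}).
\]
Take $\nu=f^q\sigma$ and $g=\min(\W\nu,L)$, and integrate over $0<\lambda<L/A$. Then
\[
\int g^{q+1}\,d\sigma\le C\eps\int g\,f^q\,d\sigma
\le C\eps\,\|g\|_{L^{q+1}(d\sigma)}\|f\|_{L^{q+1}(d\sigma)}^q.
\]
The middle term is finite. Cancelling $\|g\|_{L^{q+1}(d\sigma)}$ and letting $L\to\infty$ proves \eqref{norm}.
\end{proof}

\subsection{}\label{necessity}
We now prove the capacity inequalities of Theorems \ref{plow} and \ref{klow}. They play no part in the pointwise bounds. Both arguments are adapted from \cite[Section 4]{JV13}, where the first is credited to Kilpel\"ainen and the second is carried out on dyadic cubes. Let $u$ be a fundamental solution and $\mu=\mu[u]$. Note that $0<u<\infty$ $\sigma$-a.e.

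\emph{The quasilinear case.} Let $h\in C_0^\infty(\R)$. Since $u$ is bounded away from zero on the support of $h$, Theorem \ref{renorm} applies with $\varphi=|h|^p$ and $\theta(t)=(t^{1-p}-L^{1-p})_+$. With $a=|h||Du|/u$, it gives
\[
\int\bigl(1-(u/L)^{p-1}\bigr)_+|h|^p\,d\sigma
\le\int_{\{u<L\}}\bigl(p\,a^{p-1}|\nabla h|-(p-1)a^p\bigr)\,dx
\le\int|\nabla h|^p\,dx,
\]
by Young's inequality. Letting $L\to\infty$, we conclude that $\sigma(E)\le\capa_p(E)$.

\emph{The Hessian case.} Let $E$ be compact and $\nu=\sigma|_E$. H\"older's inequality gives $\nu(B)^{1+1/q}\le\mu(B)^{1/q}\int_Bu^{-1}\,d\nu$ for every ball $B$. By two applications of Fubini's theorem,
\begin{align*}
\int\nu(B(x,r))^{1/q}\,d\nu(x)
&\le\frac1{|B(0,r)|}\int\nu(B(z,2r))^{1+1/q}\,dz\\
&\le2^n\int\mu(B(y,4r))^{1/q}\,\frac{d\nu(y)}{u(y)}.
\end{align*}
Integrate against $r^{-\gamma-1}dr$ and use $\W\mu\le Ku$. This gives $\int\W\nu\,d\nu\le\lambda\sigma(E)/2$ with $\lambda=2^{n+1}4^\gamma K$. So the restriction $\nu'$ of $\nu$ to $\{\W\nu\le\lambda\}$ has mass at least $\sigma(E)/2$. By Lemmas \ref{solve} and \ref{max}, $\nu'=\mu[w]$ for some $w\in\cS$ with $w\le2^\gamma K\lambda$. After rescaling $w$ and adding a constant, we get $\sigma(E)\le2\nu'(E)\le C\capa_k(E)$.

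\section{Lower bounds: the proof of Theorems \ref{plow} and \ref{klow}}\label{lower}

\subsection{}
Let $u$ be a fundamental solution, $\mu=u^q\sigma+\delta_0$, and $T=T_\mu$. If $y\in B(x,r)$, then \eqref{T2} and Theorem \ref{wolff} give
\[
T(x,r)\le2^\gamma T(y,2r)\le2^\gamma Ku(y).
\]
In particular $0<T(x,r)<\infty$. Integrating the $q$-th power with respect to $\sigma$, we obtain
\begin{equation}\label{easy}
\mu(E)\ge c\,\sigma(E)\,T(x,r)^q\qquad\text{for all Borel sets }E\subset B(x,r).
\end{equation}

Put $M_j=\mu(B_j)$, and let $x\in A_j$, so that $B_j\subset B(x,3|x|)$. Insert \eqref{easy} into \eqref{T3} with $R=3|x|$, and use \eqref{T1}:
\begin{equation}\label{low1}
Ku(x)\ge\W\mu(x)\ge c\,|x|^{-\gamma}M_j^{1/q}\exp\bigl(c\,\W^{|x|}\sigma(x)\bigr).
\end{equation}
Next apply \eqref{easy} to $A_i\subset B_i$. By \eqref{T1},
\[
M_i-M_{i-1}\ge c\,2^{-id}\sigma(A_i)M_i\ge c\,M_i\int_{A_i}|y|^{-d}\,d\sigma(y).
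\]
Therefore $M_{i-1}\le M_i\exp\bigl(-c\int_{A_i}|y|^{-d}\,d\sigma\bigr)$. We have $M_i\ge1$ for all $i$. Also $\sigma(\{0\})=0$, because $Ku(0)\ge\W\delta_0(0)=\infty$ and $u\in L^q_{\rm loc}(d\sigma)$. Multiplying over $i\le j$, and using Fubini's theorem, we find
\[
M_j\ge\exp\Bigl(c\int_{B_j}|y|^{-d}\,d\sigma(y)\Bigr)\ge\exp\bigl(c\,\I^{|x|}\sigma(0)\bigr).
\]
With \eqref{low1} this gives $u\ge V_c$. In view of \S\ref{necessity}, part a) of both theorems is proved.

\subsection{}\label{liouville}
Part b) is the usual Liouville argument. Let $\Gamma(x)=\log|x|$ if $d=0$, and $\Gamma(x)=|x|^{-\gamma}-1$ if $d<0$. Away from the origin $\Gamma$ is $p$-harmonic, or respectively $k$-convex with $F_k(\Gamma)=0$. It vanishes on the unit sphere and tends to $\infty$ at infinity. Let $m=\min_{|x|\le1}u$ and $\tau>0$. Comparison on large annuli gives $u\ge m-\tau\Gamma$ for $|x|>1$. Letting $\tau\to0$, we see that $u$ attains its infimum, and so $u\equiv m$. Then $m^q\sigma\le\mu[u]=0$, whence $m=0$. \qed

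\section{An a priori estimate for subsolutions}\label{apriori}

Throughout this section $f\ge0$ is a bounded Borel function with compact support which satisfies
\begin{equation}\label{sub}
f\le K\,\W\mu,\qquad\text{where }\ \mu=f^q\sigma+\delta_0,
\end{equation}
and $T=T_\mu$. Since $\mu$ is finite and nonzero, $0<T(x,r)<\infty$. No constant below depends on $f$.

\begin{prop}\label{est}
There is $\eps_0>0$, depending only on $n$ and $p$ (or $k$), such that if $\sigma(E)\le\eps_0\capa(E)$ for all compact $E$, then \eqref{sub} implies $\W\mu\le V_C$ everywhere.
\end{prop}

We assume this capacity condition for the rest of the section. The number $\eps_0$ is restricted once in each of the next two lemmas. The first is the weak Harnack inequality.

\begin{lem}\label{key}
If $0\notin B(x,2r)$, then
\[
\mu(B(x,r))\le C\,\sigma(B(x,2r))\,T(x,2r)^q.
\]
\end{lem}

\begin{proof}
For $i\ge0$ put
\[
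D_i=B\bigl(x,(2-2^{-i})r\bigr),\qquad \rho_i=2^{-i-1}r,\qquad a_i=\|f\chi_{D_i}\|_{L^{q+1}(d\sigma)}.
\]
If $y\in D_i$, then $B(y,\rho_i)\subset D_{i+1}\subset B(x,2r)$, and $\mu=f^q\sigma$ on these balls. Split the integral defining $\W\mu(y)$ at $\rho_i$, and apply \eqref{T2} to the tail:
\[
f(y)\le K\,\W(f^q\chi_{D_{i+1}}\sigma)(y)+2^{(i+2)\gamma}K\,T(x,2r),\qquad y\in D_i.
\]
Take norms in $L^{q+1}(D_i,d\sigma)$. If $\eps_0$ is small enough, \eqref{norm} gives
\[
a_i\le2^{-\gamma-1}a_{i+1}+2^{i\gamma}b,\qquad
b=4^\gamma K\,\sigma(B(x,2r))^{\frac1{q+1}}\,T(x,2r).
\]
Iterating, $a_0\le2^{-(\gamma+1)i}a_i+2b$ for all $i$. The $a_i$ are bounded because $f$ is, so $a_0\le2b$. Finally, H\"older's inequality gives $\mu(B(x,r))\le\sigma(B(x,r))^{1/(q+1)}a_0^q$, and the lemma follows.
\end{proof}

\begin{lem}\label{pole}
For all $R>0$ we have $T(0,2R)\le CR^{-\gamma}\exp\bigl(C\,\I^R\sigma(0)\bigr)$.
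\end{lem}

\begin{proof}
Put
\[
M_j=\mu(B_j),\qquad s_j=2^{-jd}\sigma(B_{j+1}),\qquad H_j=2^{(j+1)\gamma}\,T(0,2^{j+1}).
\]
Cover $A_j$ by at most $C$ balls $B(z,2^{j-2})$ with $z\in A_j$. The doubled balls omit the origin and lie in $B_{j+1}$. So Lemma \ref{key} and \eqref{T2} give
\begin{equation}\label{incr}
M_j-M_{j-1}\le C\,s_jH_j^q.
\end{equation}

We show by downward induction that $M_j\le2^{d/2}M_{j-1}$ for all $j$. For large $j$ this holds because $\mu$ has compact support. Suppose it holds for all indices greater than $j$. Then $\mu(B(0,2^{j+1}t))\le(4t)^{d/2}M_j$ for $t\ge1$, and the identity in \eqref{T1} yields
\begin{equation}\label{HM}
H_j\le M_j^{1/q}\int_1^\infty(4t)^{\gamma/2}\,\frac{dt}{t^{\gamma+1}}=\frac{2^{\gamma+1}}{\gamma}\,M_j^{1/q}.
\end{equation}
Thus \eqref{incr} becomes $(1-C_1s_j)M_j\le M_{j-1}$, with $C_1$ independent of $j$ and $\eps_0$. By \eqref{ball}, we may take $\eps_0$ so small that $C_1s_i\le\min(\frac12,\frac d4\log2)$ for all $i$. Then
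\begin{equation}\label{step}
M_j\le e^{2C_1s_j}M_{j-1}\le2^{d/2}M_{j-1}.
\end{equation}
This completes the induction, and shows that \eqref{HM} and \eqref{step} hold for every $j$.

By \eqref{ball}, $\sigma(\{0\})=0$, so $M_i\to1$ as $i\to-\infty$. Hence $M_j\le\exp(2C_1\sum_{i\le j}s_i)$. Choose $j$ with $2^{j-1}\le R<2^j$. For $i\le j-3$ use
\[
s_i\le C\int_{2^{i+1}}^{2^{i+2}}\frac{\sigma(B(0,t))}{t^d}\frac{dt}{t},
\]
and for the three remaining terms use \eqref{ball}. This gives $\sum_{i\le j}s_i\le C\,\I^R\sigma(0)+C$. Since $(2R)^\gamma T(0,2R)\le H_j$ by \eqref{T2}, the lemma follows from \eqref{HM}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
Let $x\ne0$. For $r\le|x|/2$, Lemma \ref{key} and the monotonicity of $T$ in $r$ give $\mu(B(x,r))\le C\sigma(B(x,2r))T(x,r)^q$. By \eqref{T3},
\[
\W\mu(x)\le T(x,|x|/2)\,\exp\bigl(C\,\W^{|x|}\sigma(x)\bigr).
\]
By \eqref{T2}, $T(x,|x|/2)\le4^\gamma\,T(0,2|x|)$. It remains to apply Lemma \ref{pole} with $R=|x|$.
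\end{proof}

\section{Proofs of Theorems \ref{pup} and \ref{kup}}\label{existence}

Let $\eps_0$ be as in Section \ref{apriori}. Set $f_0=0$ and $J_{-1}=\mathbb{N}$. Given $f_m$ and $J_{m-1}$, apply Lemma \ref{solve} to the set $J_{m-1}$ and the measure
\[
\mu_m=f_m^q\sigma+\delta_0.
\]
We obtain an infinite set $J_m\subset J_{m-1}$ and a function $u_m\in\cS$ with $\mu[u_m]=\mu_m$ and $u_m\le K\,\W\mu_m$. Define
\[
f_{m+1}=\min(u_m,m+1)\,\chi_{B(0,m+1)}.
\]

Both sequences $(f_m)$ and $(u_m)$ increase. Indeed, $f_0\le f_1$. If $f_{m-1}\le f_m$, then $S(\mu_{m-1}*\phi_j)\le S(\mu_m*\phi_j)$ by \eqref{S}. Letting $j\to\infty$ in $J_m$ gives $u_{m-1}\le u_m$ a.e., hence everywhere, and so $f_m\le f_{m+1}$.

In particular $f_m\le f_{m+1}\le u_m\le K\,\W\mu_m$, so each $f_m$ satisfies \eqref{sub}. Let $u=\lim u_m=\lim f_m$ and $\mu=u^q\sigma+\delta_0$. Proposition \ref{est}, Lemma \ref{pole} and monotone convergence give
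\[
u\le V_C,\qquad u\le K\,\W\mu,\qquad T_\mu(0,2)\le C\exp\bigl(C\,\I^1\sigma(0)\bigr)<\infty.
\]
The last bound shows that $\mu$ is locally finite, that is, $u\in L^q_{\rm loc}(d\sigma)$. It also shows that $T_\mu(0,R)\to0$ as $R\to\infty$.

We next check that $\inf\W\mu=0$ (cf.\ \cite[Corollary 3.2]{CV17}). By the weak type bound for the Hardy--Littlewood maximal function, there is $y\in B(0,R)$ such that $\mu(B(y,t))\le C(t/R)^n\mu(B(0,2R))$ for all $t\le R$. Since $n>d$, it follows from \eqref{T1} and \eqref{T2} that
\[
\W\mu(y)\le CR^{-\gamma}\mu(B(0,2R))^{1/q}+T_\mu(y,R)\le C\,T_\mu(0,2R),
\]
and the right side tends to $0$ as $R\to\infty$.

Hence $\inf u=0$. In particular $u\not\equiv\infty$, so $u\in\cS$. By Theorem \ref{weak},
\[
\mu[u]=\lim_{m\to\infty}\mu_m=u^q\sigma+\delta_0.
\]
Finally $u\ge K^{-1}\W\delta_0>0$. Thus $u$ is a fundamental solution with $u\le V_C$. \qed

\begin{rem}
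As in \cite{JV13}, the existence theorem and both pointwise bounds extend to the operators $\operatorname{div}\mathcal{A}(x,\nabla u)$ of \cite{HKM}, with constants depending also on the structure constants. Indeed, Theorems \ref{weak} and \ref{wolff} hold for these operators, their finite energy solutions satisfy \eqref{S}, and the statement of Lemma \ref{trace} involves only $\W$ and $\capa_p$.
\end{rem}

\begin{thebibliography}{JMV13}

\bibitem[AH96]{AH96}
D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[CV17]{CV17}
D.~T. Cao and I.~E. Verbitsky, \emph{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. \textbf{272} (2017), 112--165; arXiv:1409.4076.

\bibitem[FNV14]{FNV14}
M.~Frazier, F.~Nazarov, and I.~E. Verbitsky, \emph{Global estimates for kernels of Neumann series and Green's functions}, J. London Math. Soc. \textbf{90} (2014), 903--918.

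\bibitem[FV10]{FV10}
M.~Frazier and I.~E. Verbitsky, \emph{Global Green's function estimates}, Around the Research of Vladimir Maz'ya III, Springer, 2010, 105--152.

\bibitem[GG82]{GG82}
M.~Giaquinta and E.~Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. \textbf{148} (1982), 31--46.

\bibitem[GH08]{GH08}
A.~Grigor'yan and W.~Hansen, \emph{Lower estimates for a perturbed Green function}, J. Anal. Math. \textbf{104} (2008), 25--58.

\bibitem[HW83]{HW83}
L.~I. Hedberg and T.~Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), 161--187.

\bibitem[HKM06]{HKM}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.

\bibitem[JMV12]{JMV12}
B.~J. Jaye, V.~G. Maz'ya, and I.~E. Verbitsky, \emph{Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. \textbf{118} (2012), 577--621.

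\bibitem[JMV13]{JMV13}
\bysame, \emph{Quasilinear elliptic equations and weighted Sobolev--Poincar\'e inequalities with distributional weights}, Adv. Math. \textbf{232} (2013), 513--542.

\bibitem[JV12]{JV12}
B.~J. Jaye and I.~E. Verbitsky, \emph{Local and global behaviour of solutions to nonlinear equations with natural growth terms}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 627--681; arXiv:1107.2448.

\bibitem[JV13]{JV13}
\bysame, \emph{The fundamental solution of nonlinear equations with natural growth terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 93--139. Numbering follows arXiv:1002.4664.

\bibitem[KKT11]{KKT11}
T.~Kilpel\"ainen, T.~Kuusi, and A.~Tuhola-Kujanp\"a\"a, \emph{Superharmonic functions are locally renormalized solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 775--795.

\bibitem[KM92]{KM92}
T.~Kilpel\"ainen and J.~Mal\'y, \emph{Degenerate elliptic equations with measure data and nonlinear potentials}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 591--613.

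\bibitem[KM94]{KM94}
\bysame, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem[Lab02]{Lab02}
D.~Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002), 1--49.

\bibitem[Maz85]{Maz85}
V.~G. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem[PV08]{PV08}
N.~C. Phuc and I.~E. Verbitsky, \emph{Quasilinear and Hessian equations of Lane--Emden type}, Ann. of Math. \textbf{168} (2008), 859--914.

\bibitem[PV09]{PV09}
\bysame, \emph{Singular quasilinear and Hessian equations and inequalities}, J. Funct. Anal. \textbf{256} (2009), 1875--1905.

\bibitem[Tru97]{Tru97}
N.~S. Trudinger, \emph{Weak solutions of Hessian equations}, Comm. Partial Differential Equations \textbf{22} (1997), 1251--1261.

\bibitem[TW97]{TW97}
N.~S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. \textbf{10} (1997), 225--239.

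\bibitem[TW99]{TW99}
\bysame, \emph{Hessian measures II}, Ann. of Math. \textbf{150} (1999), 579--604.

\bibitem[TW02]{TW02}
\bysame, \emph{On the weak continuity of elliptic operators and applications to potential theory}, Amer. J. Math. \textbf{124} (2002), 369--410.

\bibitem[V99]{V99}
I.~E. Verbitsky, \emph{Nonlinear potentials and trace inequalities}, Oper. Theory Adv. Appl. \textbf{110} (1999), 323--343.

\end{thebibliography}

\end{document}
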